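\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\R{\mathbb R}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\cH{\mathcal H}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\csp{c_{\mathsf s,+}}
\newcommand\tn[1]{\|#1\|_{\pi,\mathsf s,+}}

\title[Optimal signed mixing measures]
{Optimal signed mixing measures for exchangeable distributions,
and the positive polarization constants of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exchangeable distribution of $n$ variables is a signed mixture of
i.i.d.\ distributions. We show that the best general bound on the total
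variation of the mixing measure is exactly $\frac1{n!}\sum_k\binom nk k^n$,
which solves two problems of Janson. We also find the order of the best bound
for variables with a fixed number of values, and an exact formula and sharp
asymptotics for $N$-extendible distributions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_1,\dots,X_n)$ be an exchangeable random vector with coordinates in a
measurable space $S$. Its distribution $\mu$ can be written
\begin{equation}\label{mix}
 \mu=\int \nu^{\otimes n}\dd\lambda(\nu)
\end{equation}
for some signed measure $\lambda$ on the set of probability measures on $S$;
see \cite{Jaynes,KS,JKY}. Let $\kappa(n)$ be the least constant such that one
can always achieve total variation $\|\lambda\|\le\kappa(n)$.
Janson \cite{Janson} identified $\kappa(n)$ with the \emph{positive
polarization constant} $\csp(n,\ell_1)$, showed that $\ell_1$ is extremal
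among ordered normed spaces, and proved \cite[Theorem 7.1]{Janson}
\begin{equation}\label{old}
 \frac{n^n}{n!}\le\kappa(n)\le 2^{n-1}\frac{n^n}{n!}.
\end{equation}
This places the exponential growth rate between $e$ and $2e$. He asked for the
value of $\kappa(n)$, and for the limit of $\kappa(n)^{1/n}$ if it exists
\cite[Problems 7.2 and 7.3]{Janson}. Our main result, proved in
Section~\ref{Sexact}, is that
\[
 \kappa(n)=\frac1{n!}\sum_{k=1}^n\binom nk k^n,
 \qquad \kappa(n)^{1/n}\to 3.5911\ldots.
\]
The proof reduces the question to extrapolation of polynomials in one
variable. The extremal polynomial turns out to be one that Xu \cite{Xu}
constructed for another purpose; he verified the bound that we need for
$n\le5$ and conjectured it in general (Remark~\ref{RXu}).

If $S$ has $m$ points, the best bound is $\csp(n,\ell_1^m)$, the subject of
\cite[Problems 7.8 and 7.9]{Janson}. This number is also the sup-norm
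condition number of the Bernstein basis on a simplex. In that form it was
evaluated for $m=2$ by Lyche \cite{Lyche}, and studied for general $m$ by
Lyche and Scherer \cite{LS1,LS2}, who obtained the bound $O(2^nn^{m-1})$. In
Section~\ref{Sfinite} we find the true order for every fixed $m\ge3$. It is
$2^nn^{(m-3)/2}$, with an extra factor $n^{1/4}$ if $m=3$ and $\log n$ if
$m=4$.

Section~\ref{Sext} concerns the best bound $\kappa(n,N)$ for vectors that are
\emph{$N$-extendible}, i.e., initial segments of exchangeable vectors of length
$N$. By \cite[Theorem 7.12]{Janson},
\begin{equation}\label{oldN}
 \frac{n(n-1)}{2(N+n)}\le\kappa(n,N)-1\le
 \frac{n(n-1)}{2N-n(n-1)}\bigl(\kappa(n)+1\bigr),
\end{equation}
where the upper bound requires $N>\binom n2$. These bounds differ by a factor
exponential in $n$. We show that
\[
 \kappa(n,N)=\cosh\Bigl((1+o(1))\sqrt{8n^3/(9N)}\Bigr)
 \qquad\text{as } n\to\infty,\ N/n\to\infty .
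\]
Thus an exact representation with an almost positive mixing measure requires
$N\gg n^3$ in general, although $N\gg n^2$ is enough for an approximate
representation with a positive one, by Diaconis and Freedman \cite{DF}.

Section~\ref{Sback} collects the known facts that we use.

\subsection{Notation}
We write $[m]:=\{1,\dots,m\}$ and $(k)_r:=k(k-1)\cdots(k-r+1)$. The set of
probability vectors in $\R^m$ is $\Delta_m$. The space of real homogeneous
polynomials of degree $n$ on $\R^m$ is $\cH_{n,m}$, with the norm
$\|p\|_+:=\max_{\Delta_m}|p|$. We use standard multi-index notation, with
$0^0=1$, and $[x^\alpha]p$ is the coefficient of $x^\alpha$ in $p$.
The letters $c$ and $C$ denote positive constants that may vary, and
$f\asymp g$ means $cg\le f\le Cg$.

\section{Tensor norms and polynomials}\label{Sback}

For a symmetric tensor $\mathbf x$ of order $n$ over $\ell_1^m$, the positive
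symmetric projective norm of \cite{Janson} is
\[
 \tn{\mathbf x}:=\inf\Bigl\{\sum_k|a_k| :
 \mathbf x=\sum_k a_kx_k^{\otimes n},\ x_k\in\Delta_m\Bigr\}.
\]
The pairing $\langle p,x^{\otimes n}\rangle:=p(x)$ identifies $\cH_{n,m}$ with
the dual space, and
\begin{equation}\label{dual}
 \tn{\mathbf x}=\max\{\langle p,\mathbf x\rangle: p\in\cH_{n,m},\ \|p\|_+\le1\}.
\end{equation}
An exchangeable distribution $\mu$ on $[m]^n$ is a symmetric tensor, with
$\langle x_{i_1}\cdots x_{i_n},\mu\rangle=\mu\{(i_1,\dots,i_n)\}$, and
$\tn\mu$ is the least $\|\lambda\|$ in \eqref{mix}.

Let $\chi_{n,N}$ be the distribution of $n$ draws without replacement from
$[N]$. By \cite[Theorems 7.1 and 7.10]{Janson}, this is the worst case over
all spaces $S$:
\begin{equation}\label{worst}
 \kappa(n,N)=\tn{\chi_{n,N}},\qquad \kappa(n)=\kappa(n,n).
\end{equation}
Also, $\csp(n,\ell_1^m)$ is the maximum of $\tn\mu$ over exchangeable
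distributions $\mu$ on $[m]^n$, and it equals $\kappa(n)$ if $m\ge n$
\cite[Theorem 7.1(ii)]{Janson}. The extreme exchangeable distributions are
uniform on the words with given letter counts $\alpha$. Hence \eqref{dual}
gives
\begin{equation}\label{bern}
 \csp(n,\ell_1^m)=\max\Bigl\{\frac{\alpha!}{n!}\bigl|[x^\alpha]p\bigr| :
 |\alpha|=n,\ p\in\cH_{n,m},\ \|p\|_+\le1\Bigr\},
\end{equation}
which is the condition number mentioned in the introduction.

\section{The value of $\kappa(n)$}\label{Sexact}

\begin{theorem}\label{Tmain}
For every $n\ge1$,
\begin{equation}\label{main}
 \kappa(n)=\frac1{n!}\sum_{k=1}^n\binom nk k^n .
\end{equation}
If $\rho=3.5911\ldots$ is the root of $\log\rho=1+1/\rho$, then, as
$n\to\infty$,
\begin{equation}\label{mainas}
 \kappa(n)\sim\frac{\rho^n}{\sqrt{2\pi n\log\rho}}.
\end{equation}
\end{theorem}

The first values are $1,\,3,\,9,\,85/3,\,275/3$. We obtain \eqref{main} as the
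case $N=n$ of the following formula.

\begin{theorem}\label{TN}
If $N\ge n\ge1$, then, with $q$ ranging over real polynomials in one variable,
\begin{align}
 \kappa(n,N)
 &=\max\bigl\{q(0):\deg q<n,\ |q(1/k)|\le1\text{ for all }k\in[N]\bigr\}
 \label{max}\\
 &=\min_{A\subseteq[N],\,|A|=n}\ \sum_{k\in A}\,
   \prod_{j\in A\setminus\{k\}}\frac{k}{|k-j|}.\label{min}
\end{align}
\end{theorem}

For $\emptyset\ne B\subseteq[N]$, let $\nu_B\in\Delta_N$ be the uniform
distribution on $B$. A polynomial is \emph{multi-affine} if it has degree at
most 1 in each variable. The next lemma is classical, see e.g.\
Keilson \cite{Keilson}; we include the short proof.

\begin{lemma}\label{Laff}
If $f$ is a real symmetric multi-affine polynomial on $\R^N$, then
$\max_{\Delta_N}|f|=\max_B|f(\nu_B)|$.
\end{lemma}

\begin{proof}
Among the maximum points of $f$ on $\Delta_N$, choose $x$ with the smallest
support. Suppose that $x_i\ne x_j$ are both positive. With the other
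coordinates fixed, $f=a_0+a_1(x_i+x_j)+a_2x_ix_j$. If $a_2>0$, replacing both
coordinates by their mean increases $f$. If $a_2\le0$, replacing them by
$x_i+x_j$ and $0$ reduces the support without decreasing $f$. Both are
impossible, so $x=\nu_B$ for some $B$. The same applies to $-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TN}]
Put $g_r(t):=\prod_{i=1}^{r-1}(1-it)$, so that $g_r(1/k)=(k)_r/k^r$. The
polynomials $g_1,\dots,g_n$ form a basis of the polynomials of degree less
than $n$.

We claim that for every $p\in\cH_{n,N}$ there is a polynomial $q_p$ of degree
less than $n$ with
\begin{equation}\label{qp}
 q_p(1/k)=\binom Nk^{-1}\sum_{|B|=k}p(\nu_B)\quad(k\in[N]),
 \qquad q_p(0)=\langle p,\chi_{n,N}\rangle .
\end{equation}
By linearity, we may assume that $p$ is a monomial, containing $r$ distinct
variables, say. The average in \eqref{qp} is then $k^{-n}(k)_r/(N)_r$, so we
take $q_p(t):=t^{n-r}g_r(t)/(N)_r$. Both $q_p(0)$ and
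$\langle p,\chi_{n,N}\rangle$ equal $1/(N)_n$ if $r=n$, and $0$ otherwise.
This proves the claim. If $\|p\|_+\le1$, then $|q_p(1/k)|\le1$ for $k\in[N]$.
Thus \eqref{dual} and \eqref{worst} give ``$\le$'' in \eqref{max}.

Conversely, let $q=\sum_{r=1}^na_rg_r$ satisfy $|q(1/k)|\le1$ for $k\in[N]$.
Let $\sigma_r$ be the $r$th elementary symmetric polynomial on $\R^N$, and
define
\begin{equation}\label{lift}
 p:=\sum_{r=1}^na_r\,r!\,\sigma_r\,\sigma_1^{n-r}\in\cH_{n,N}.
\end{equation}
If $|B|=k$, then $r!\,\sigma_r(\nu_B)=g_r(1/k)$, and so $p(\nu_B)=q(1/k)$.
On $\Delta_N$ we have $\sigma_1=1$, so $p$ agrees there with a symmetric
multi-affine polynomial. Lemma~\ref{Laff} therefore yields $\|p\|_+\le1$.
Moreover, $q_p=q$, since they agree at $N\ge n$ points. Hence
$q(0)=\langle p,\chi_{n,N}\rangle\le\kappa(n,N)$, and \eqref{max} follows.

By linear programming duality, the maximum in \eqref{max} is the minimum of
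$\sum_k|\omega_k|$ over all $\omega\in\R^N$ such that
$q(0)=\sum_k\omega_kq(1/k)$ whenever $\deg q<n$. There are $n$ linear
constraints, so some minimizer is supported on a set $A$ with $|A|=n$. For each
such $A$, Lagrange interpolation shows that the unique admissible $\omega$
supported on $A$ is
\begin{equation}\label{omega}
 \omega_k=\prod_{j\in A\setminus\{k\}}\frac{-1/j}{1/k-1/j}
 =\prod_{j\in A\setminus\{k\}}\frac{k}{k-j},\qquad k\in A.
\end{equation}
This gives \eqref{min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
For $N=n$ the only choice in \eqref{min} is $A=[n]$. The $k$th term is then
$k^n/(k!\,(n-k)!)$, which proves \eqref{main}.

Put $\tau:=k/n$ and $\varphi(\tau):=1+(1-\tau)\log\frac\tau{1-\tau}$. By
Stirling's formula, the $k$th term is at most $e^{n\varphi(\tau)}$, and it is
asymptotic to $e^{n\varphi(\tau)}/\bigl(2\pi n\sqrt{\tau(1-\tau)}\bigr)$
uniformly on compact subsets of $(0,1)$. We have
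\[
 \varphi'(\tau)=\frac1\tau-\log\frac\tau{1-\tau},\qquad
 \varphi''(\tau)=-\frac1{\tau^2(1-\tau)} .
\]
Thus $\varphi$ has its unique maximum at $\tau_0=\rho/(1+\rho)=1/\log\rho$, and
$\varphi(\tau_0)=\log\rho$. Laplace's method gives
$\kappa(n)\sim\rho^n\sqrt{\tau_0/(2\pi n)}$, which is \eqref{mainas}.
\end{proof}

\begin{remark}
The proof gives an explicit mixing measure. By \eqref{qp} and \eqref{omega},
\[
 \chi_{n,N}=\sum_{k\in A}\omega_k\binom Nk^{-1}\sum_{|B|=k}\nu_B^{\otimes n}.
\]
Given an exchangeable $(X_1,\dots,X_N)$, push this identity forward by
$i\mapsto X_i$ and take expectations. We obtain \eqref{mix} with
$\lambda=\sum_{k\in A}\omega_k\lambda_k$, where $\lambda_k$ is the law of the
empirical measure of $X_1,\dots,X_k$. For $N=n$ the identity is the classical
inclusion--exclusion polarization formula, familiar as Ryser's formula for the
permanent \cite{Ryser}. The new part of \eqref{main} is that no decomposition
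into powers of positive vectors does better.
\end{remark}

\begin{remark}\label{RXu}
For $N=n$, the extremal polynomial \eqref{lift} satisfies
$p(\nu_B)=(-1)^{n-|B|}$. For $n\ge3$ it coincides on $\Delta_n$ with the
polynomial introduced by Xu \cite[Section 4]{Xu} in his study of the best
approximation of $x_1\cdots x_n$ by polynomials of lower degree. Xu conjectured
that his polynomial is bounded by 1 on $\{x\ge0:\sum_i x_i\le1\}$, and checked
this, partly numerically, for $n\le5$. Lemma~\ref{Laff} proves the bound on the
face $\Delta_n$ for every $n$. We do not consider the rest of the solid
simplex.
\end{remark}

\begin{remark}
By \cite[Theorem 5.1]{Janson}, and in the notation used there, $\kappa(n)$ is
the best constant in the inequality $\csp(n,E)\le\kappa(n)\,c_+(E)^n$ for
ordered normed spaces $E$. Theorem~\ref{Tmain} evaluates that constant too.
\end{remark}

\section{Variables with finitely many values}\label{Sfinite}

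In this section $m$ is fixed, and constants may depend on it. For $m=2$,
\eqref{bern} and \cite{Lyche} give
$\csp(n,\ell_1^2)=\max_j\binom{2n}{2j}/\binom nj\asymp2^n$, the value
conjectured in \cite[Problem 7.8]{Janson}; the same ratios appear in \cite{PR}.
For larger $m$ we have the following.

\begin{theorem}\label{Tm}
For fixed $m\ge3$, as $n\to\infty$,
\[
 \csp(n,\ell_1^m)\asymp
 \begin{cases}
 2^nn^{1/4},&m=3,\\
 2^nn^{1/2}\log n,&m=4,\\
 2^nn^{(m-3)/2},&m\ge5.
 \end{cases}
\]
\end{theorem}

Both bounds use the substitution $P(y):=p(y_1^2,\dots,y_m^2)$, under which
$\|p\|_+$ is the maximum of $|P|$ on the Euclidean unit sphere. The upper bound
combines a classical estimate of $P$ at complex points with Cauchy's formula,
which is used similarly for complex polarization constants in \cite{DGR}. We
gain by integrating over the torus instead of taking the maximum. For
$|\alpha|=n$ we write $a:=\alpha/n$.

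\begin{proof}[Proof of the upper bound]
Let $p\in\cH_{n,m}$ with $\|p\|_+\le1$. We first show that
\begin{equation}\label{lie}
 |p(z)|\le2^n\exp\Bigl(-\frac n4\Bigl|\sum_jz_j\Bigr|^2\Bigr)
 \qquad\text{if }z\in\mathbb C^m,\ \sum_j|z_j|=1 .
\end{equation}
By homogeneity we may assume $s:=\sum_jz_j\ge0$. Write $z_j=(u_j+\ii v_j)^2$
with $u,v\in\R^m$. Then $u\perp v$, $|u|^2+|v|^2=1$ and $|u|^2-|v|^2=s$. Take
orthonormal $u',v'$ with $u=|u|u'$ and $v=|v|v'$. For $\zeta=e^{2\ii\theta}$,
\[
 (1+\zeta)u'+\ii(1-\zeta)v'=2e^{\ii\theta}(u'\cos\theta+v'\sin\theta).
\]
Hence $|P((1+\zeta)u'+\ii(1-\zeta)v')|\le4^n$ for $|\zeta|=1$, and thus for
$|\zeta|\le1$. Taking $\zeta=(|u|-|v|)/(|u|+|v|)$ gives
\[
 |p(z)|\le(|u|+|v|)^{2n}=\bigl(1+\sqrt{1-s^2}\bigr)^n\le2^n(1-s^2/4)^n,
\]
and \eqref{lie} follows.

Let $\xi_1,\dots,\xi_m$ be independent and uniform on the unit circle. Then
$a^\alpha[x^\alpha]p=\E\bigl(\bar\xi^{\alpha}p(a_1\xi_1,\dots,a_m\xi_m)\bigr)$.
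By \eqref{lie} and Stirling's formula,
\[
 \frac{\alpha!}{n!}\bigl|[x^\alpha]p\bigr|
 \le C2^nn^{-1/2}\prod_j\sqrt{\alpha_j+1}\cdot\E e^{-n|\sum_ja_j\xi_j|^2/4}.
\]
Writing the Gaussian on $\mathbb C=\R^2$ as a Fourier integral, we find
\[
 \E e^{-n|\sum_ja_j\xi_j|^2/4}
 =\frac2n\int_0^\infty e^{-r^2/n}\prod_jJ_0(a_jr)\,r\dd r .
\]
The Bessel function satisfies $|J_0(x)|\le\min(1,x^{-1/2})$, so
$\sqrt{\alpha_j+1}\,|J_0(a_jr)|\le1+\sqrt n\min(1,r^{-1/2})$. Therefore, by
\eqref{bern},
\[
 \csp(n,\ell_1^m)\le C2^nn^{-1/2}
 +C2^nn^{(m-3)/2}\int_0^\infty e^{-r^2/n}\min(r,r^{1-m/2})\dd r .
\]
The integral is $O(n^{1/4})$ for $m=3$, $O(\log n)$ for $m=4$, and $O(1)$ for
$m\ge5$.
\end{proof}

For the lower bound we superpose powers $(w\cdot y)^{2n}$, where $w=u+\ii v$
with $u,v$ orthonormal. Each is concentrated near a great circle. A factor
$h(y)$ of low degree suppresses the points where many of these circles meet.

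\begin{lemma}\label{Lbeam}
Fix a real homogeneous multi-affine polynomial $h$ on $\R^m$ of degree $d\le2$.
For each large $n$, let $|\alpha|=n$ with all $a_j\ge c$. Let $w=u+\ii v$ be a
measurable function on a space $\Omega$ of finite positive measure $|\Omega|$,
both possibly depending on $n$, with $u,v\in\R^m$ orthonormal. Suppose that,
uniformly on $\Omega$,
\[
 |w_j|^2=2a_j+O(n^{-1/2})\quad(j\in[m]),\qquad |h(w)|\ge c .
\]
Then, for large $n$,
\[
 \csp(n,\ell_1^m)\ge c\,2^n\frac{|\Omega|}{M},\qquad\text{where}\quad
 M:=\max_{|y|=1}\ |h(y)|\int_\Omega|w\cdot y|^{2n-d}.
\]
\end{lemma}

\begin{proof}
The coefficient of $y^{2\alpha}$ in $h(y)(w\cdot y)^{2n-d}$ is
\[
 \Gamma(w):=\frac{(2n-d)!}{(2\alpha)!}\,w^{2\alpha}\,
 h\Bigl(\frac{2\alpha_1}{w_1},\dots,\frac{2\alpha_m}{w_m}\Bigr).
\]
Since $2\alpha_j/w_j=n(\bar w_j+O(n^{-1/2}))$, the last factor has modulus at
least $cn^d$. Write $|w_j|^2=2a_j(1+\delta_j)$. Then $\delta_j=O(n^{-1/2})$,
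and $\sum_j\alpha_j\delta_j=0$ because $\sum_j|w_j|^2=2$. Hence
$|w^{2\alpha}|\ge c2^na^\alpha$. Stirling's formula gives
$\frac{\alpha!}{n!}\frac{(2n)!}{(2\alpha)!}a^\alpha\asymp1$, and thus
$\frac{\alpha!}{n!}|\Gamma(w)|\ge c2^n$.

Now average the polynomial
\[
 \operatorname{Re}\int_\Omega\frac{\overline{\Gamma(w)}}{|\Gamma(w)|}\,
 h(y)(w\cdot y)^{2n-d}
\]
over all changes of signs of $y_1,\dots,y_m$. The result is
$p(y_1^2,\dots,y_m^2)$ for some $p\in\cH_{n,m}$ with $\|p\|_+\le M$ and
$[x^\alpha]p=\int_\Omega|\Gamma(w)|$. The lemma follows from \eqref{bern}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Tm}]
For $|y|=1$ we have $|w\cdot y|\le1$, and so
$|w\cdot y|^{2n-d}\le e^{-(n-1)(1-|w\cdot y|^2)}$. Also, for real $Y,Y'$,
\begin{equation}\label{gauss}
 |Y|\int_0^\pi e^{-(n-1)(Y\sin t-Y'\cos t)^2}\dd t\le Cn^{-1/2},
\end{equation}
since $Y\sin t-Y'\cos t=R\sin(t-t_0)$ with $R\ge|Y|$. We apply
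Lemma~\ref{Lbeam} in three ways.

\emph{The case $m=3$.} Take $a=(\frac12,\frac14,\frac14)+O(1/n)$, $h(y)=y_1$,
and
\[
 u=\tfrac1{\sqrt2}(0,1,1),\qquad
 v=\tfrac1{\sqrt2}(\sqrt2\cos t,\sin t,-\sin t),\qquad
 t\in\Omega:=[0,n^{-1/4}].
\]
Then $|w_1|^2=1-\sin^2t$, $|w_2|^2=|w_3|^2=\frac12(1+\sin^2t)$ and
$|h(w)|=\cos t$, so the hypotheses hold. With $Y=y_1$ and
$Y'=(y_2-y_3)/\sqrt2$ we have $1-|w\cdot y|^2=(Y\sin t-Y'\cos t)^2$. Thus
$M\le Cn^{-1/2}$ by \eqref{gauss}, and $|\Omega|/M\ge cn^{1/4}$.

\emph{The case $m=4$.} Take $a_j=\frac14+O(1/n)$,
$h(y)=\frac12(y_1+y_2)(y_3+y_4)$, and
\[
 u=\tfrac1{\sqrt2}(\cos s,\cos s,\sin s,-\sin s),\qquad
 v=\tfrac1{\sqrt2}(\sin t,-\sin t,\cos t,\cos t)
\]
on $\Omega:=\{(s,t)\in[0,1]^2:|s^2-t^2|\le n^{-1/2}\}$. Here
$|w_j|^2=\frac12\pm\frac12\sin(s-t)\sin(s+t)$ and $|h(w)|=\cos s\cos t$, so
the hypotheses hold. Furthermore,
\[
 |\Omega|\ge\int_{n^{-1/4}}^1\frac{n^{-1/2}}{2s}\dd s=\frac{\log n}{8\sqrt n}.
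\]
Put $(Y,Y',Z,Z'):=(y_1+y_2,\,y_3-y_4,\,y_3+y_4,\,y_1-y_2)/\sqrt2$. Then
$h(y)=YZ$ and
\[
 1-|w\cdot y|^2=(Y\sin s-Y'\cos s)^2+(Z\sin t-Z'\cos t)^2 .
\]
Using \eqref{gauss} twice we get $M\le C/n$, and
$|\Omega|/M\ge cn^{1/2}\log n$.

\emph{The case $m\ge5$.} Take $a_j=\frac1m+O(1/n)$, $h=1$ and
$w_j=\sqrt{2/m}\,e^{\ii\theta_j}$, where $\sum_je^{2\ii\theta_j}=0$ and the
$\theta_j$ are distinct modulo $\pi$. Then $u,v$ are orthonormal. These
$\theta$ form a smooth submanifold of the torus of dimension $m-2$, since the
numbers $e^{2\ii\theta_j}$ span $\mathbb C$ over $\R$. It contains the point
$\theta_j=\pi j/m$, and is invariant under adding a common angle to all
$\theta_j$. Let $\Omega$ be a fixed compact invariant subset of positive
surface measure.

The map $\theta\mapsto u$ is an immersion. Indeed, a tangent vector $\tau$ in
the kernel of its derivative has $\tau_j\sin\theta_j=0$ for all $j$, so at most
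one $\tau_j$ is non-zero; then $\sum_j\tau_je^{2\ii\theta_j}=0$ forces
$\tau=0$. By compactness, $\{\theta\in\Omega:|u-y|\le r\}$ has measure at most
$Cr^{m-2}$, uniformly in $y$ and $r$. Averaging over the common angle, we thus
find for $|y|=1$ that
\[
 4^{-n}\binom{2n}n\int_\Omega|w\cdot y|^{2n}=\int_\Omega(u\cdot y)^{2n}
 \le\sum_\pm\int_\Omega e^{-n|u\pm y|^2}\le Cn^{-(m-2)/2}.
\]
Hence $M\le Cn^{-(m-3)/2}$, which completes the proof.
\end{proof}

\begin{problem}
Theorem~\ref{Tm} gives only the order of magnitude. Does the ratio of the two
sides converge, and if so, to what?
\end{problem}

\section{Extendible distributions}\label{Sext}

Define $\beta(n,N)\ge0$ by $\kappa(n,N)=\cosh\beta(n,N)$.

\begin{theorem}\label{Text}
\textup{(i)} If $n\to\infty$ and $N/n\to\infty$, then
\[
 \beta(n,N)\sim\sqrt{\frac{8n^3}{9N}} .
\]
\textup{(ii)} Uniformly for all $N\ge n\ge2$, we have
$\beta(n,N)\asymp\sqrt{n^3/N}$.
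\end{theorem}

In particular, as $n\to\infty$, $\kappa(n,N)$ stays bounded if and only if
$n^3/N$ does, and $\kappa(n,N)-1\sim4n^3/(9N)$ when $N/n^3\to\infty$.

\begin{remark}
Averaging as in \eqref{qp} is akin to the polynomial method for the quantum
collision problem \cite{AS}. In that area Zhandry \cite{Zhandry} showed that a
polynomial of degree $n$ bounded by 1 at all points $1/k$ satisfies
$|q(1/N)-q(0)|=O(n^3/N)$; see \cite{CGH} for a related inequality. The scale
$n^3$ is thus known for polynomials in one variable. What we add is its
relevance to mixing measures, through Theorem~\ref{TN}, and the sharp
asymptotics.
\end{remark}

\subsection{The distribution of the nodes}
We shall place the zeros of $q$ in \eqref{max}, and the nodes in \eqref{min},
near rescaled quantiles of the random variable
\[
 W:=\sin^2\Theta/V,
\]
where $\Theta$ and $V$ are independent and uniform on $(0,\pi/2)$ and $(0,1)$.
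(Up to a change of variables, its law is the limiting zero distribution of the
Tricomi--Carlitz polynomials \cite{GW}, a constrained equilibrium measure in
the sense of \cite{Rakhmanov}. This motivates the choice but is not used.)

The distribution function of $W$ is
\[
 F(s)=\E\bigl(1-s^{-1}\sin^2\Theta\bigr)_+
 =\tfrac2\pi\E\arcsin\min\bigl(1,\sqrt{sV}\bigr).
\]
By the first expression, $F'(s)=s^{-2}\E(\sin^2\Theta;\,\sin^2\Theta<s)$. This
is continuous and positive for $s>0$, and
\begin{equation}\label{F}
 F'(s)\le\frac1{2s^2}\quad(s>0),\qquad F(s)=1-\frac1{2s}\quad(s\ge1).
\end{equation}
By the second, $F(s)/\sqrt s$ extends analytically to $s=0$, with the value
$4/(3\pi)$. Given an integer $L$, let $s_v:=F^{-1}(v/L)$ for real $0\le v<L$.
Then
\begin{equation}\label{small}
 s_v\sim\Bigl(\frac{3\pi v}{4L}\Bigr)^2\qquad\text{as } v/L\to0.
\end{equation}

\begin{lemma}\label{Lprod}
Fix $R\ge1$ and $\eta>0$. For all large $L$,
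\begin{align}
 \prod_{j=1}^L\Bigl|1-\frac s{s_{j-1/2}}\Bigr|&\le e^{\eta Ls},
 &&0\le s\le1,\label{PA}\\
 \prod_{1\le j<L,\ j\ne i}\Bigl|1-\frac{s_i}{s_j}\Bigr|
 &\ge\tfrac12e^{-\eta Ls_i},&&1\le i<L,\ s_i\le R.\label{PB}
\end{align}
\end{lemma}

\begin{proof}
The logarithmic potential $\E\log|x-\sin^2\Theta|$ of the arcsine law equals
$-\log4$ on $[0,1]$ and is larger for $x>1$. Thus $\E\log|1-x/\sin^2\Theta|$
is zero on $[0,1]$ and positive for $x>1$. Conditioning on $V$, we see that
$\Lambda(s):=\E\log|1-s/W|$ is zero on $[0,1]$ and non-negative for all
$s\ge0$.

Let $G(s):=\sin^2(\frac\pi2F(s))$, with $G(\infty)=1$. This function is $C^1$
on $[0,\infty)$ with $G'>0$, and it is analytic at $0$. Writing $G[s,u]$ for
its divided difference, define
\[
 H(s,u):=\log\frac{1-s/u}{1-G(s)/G(u)}=\log\frac{G[0,u]}{G[s,u]} .
\]
Then $H(s,u)/s$ extends continuously to the compact set
$[0,R]\times[0,\infty]$. At points with $u>s$ this follows from the first
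expression, and at points with $s>0$ and $u<\infty$ from the second. Near
$(0,0)$, $H$ is analytic and vanishes for $s=0$.

Since $G(W)$ has the law of $\sin^2\Theta$ and $0\le G(s)<1$, we have
$\E H(s,W)=\Lambda(s)$. Consider Riemann sums in $x$ of the uniformly
continuous function $H(s,F^{-1}(x))/s$ on $[0,R]\times[0,1]$. They show that
both
\begin{equation}\label{riem}
 \sum_{j=1}^LH(s,s_{j-1/2})\qquad\text{and}\qquad
 \sum_{1\le j<L,\ j\ne i}H(s,s_j)
\end{equation}
equal $L\Lambda(s)+s\cdot o(L)$, uniformly in $s\in[0,R]$ and $i$.

Finally, $G(s_v)=\sin^2\frac{\pi v}{2L}$, so the factorizations of the
Chebyshev polynomials read
\[
 \prod_{j=1}^L\Bigl(1-\frac{\sin^2\theta}{G(s_{j-1/2})}\Bigr)=\cos2L\theta,
 \qquad
 \prod_{j=1}^{L-1}\Bigl(1-\frac{\sin^2\theta}{G(s_j)}\Bigr)
 =\frac{\sin2L\theta}{L\sin2\theta}.
\]
The first identity, with $\sin^2\theta=G(s)$, and \eqref{riem} give \eqref{PA}.
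Dividing the second by its $i$th factor and letting $\theta\to\pi i/(2L)$, we
get
\[
 \prod_{1\le j<L,\ j\ne i}\Bigl|1-\frac{G(s_i)}{G(s_j)}\Bigr|
 =\frac1{2\cos^2(\pi i/(2L))}\ge\frac12 .
\]
Together with \eqref{riem}, this gives \eqref{PB}.
\end{proof}

\subsection{Proof of Theorem \ref{Text}}
Let $n\to\infty$ and $N/n\to\infty$, and put $b:=\sqrt{8n^3/(9N)}$. Then
$n^2/N\asymp b^2/n=o(\min(b,b^2))$. For fixed $0<a<a'$ we have
\[
 \log\cosh a'b-\log\cosh ab\ge(a'-a)\,b\tanh ab\ge c\min(b,b^2).
\]
Hence, to prove (i) it suffices to show that for each fixed
$\eps\in(0,\frac12)$, eventually
\begin{equation}\label{goal}
 e^{-Cn^2/N}\cosh\bigl((1-\eps)^2b\bigr)\le\kappa(n,N)
 \le e^{Cn^2/N}\cosh\bigl((1+\eps)^3b\bigr).
\end{equation}
In the next two proofs, constants may depend on $\eps$, and $n$ and $N/n$ are
large.

\begin{proof}[Proof of the lower bound in \eqref{goal}]
Let $K:=\lfloor(1-\eps)n/2\rfloor$, $L:=2K$ and $r:=n-1-L\ge\eps L/2$. With
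$\tau:=t-1/N$, define
\[
 q(t):=(1-K\tau)^r\prod_{j=1}^K\Bigl(1-\frac{K\tau}{s_{j-1/2}}\Bigr)
 \prod_{k=1}^K\frac{1-kt}{1-k/N}.
\]
This polynomial has degree $n-1$ and vanishes at $1/k$ for $k\le K$. Let
$1/N\le t\le1/K$. For $k\le K$, \eqref{F} gives $s_{L-k+1/2}=K/(k-\frac12)$,
and therefore
\[
 0\le\frac{1-kt}{1-k/N}\le1-k\tau\le1-\frac{K\tau}{s_{L-k+1/2}} .
\]
By \eqref{PA} with $s=K\tau$ and $\eta=\eps/2$, we obtain
$|q(t)|\le e^{-rK\tau+\eta LK\tau}\le1$. Thus $q$ is admissible in
\eqref{max}, and
\[
 \kappa(n,N)\ge q(0)\ge\prod_{j=1}^K\Bigl(1+\frac K{Ns_{j-1/2}}\Bigr).
\]
Put $b_1:=(1-\eps)^2b$. By \eqref{small}, there is $\delta\in(0,\frac14)$,
depending only on $\eps$, such that $K/(Ns_v)\ge b_1^2/(\pi v)^2$ for
$0<v\le\delta n$. In the product
\[
 \cosh b_1=\prod_{j=1}^\infty\Bigl(1+\frac{b_1^2}{\pi^2(j-\frac12)^2}\Bigr),
\]
the factors with $j>\delta n$ contribute at most $e^{Cb^2/n}$. The lower bound
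follows.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{goal}]
We first choose real nodes and then round them. Let
\[
 L:=\lceil(1+\eps)n\rceil,\quad K:=(1+\eps)L/2,\quad \gamma:=\eps^2/32,\quad
 J:=\lfloor\gamma n\rfloor,\quad M:=N-J.
\]
For $0\le j<n$, put $t_j:=s_j/K$ and $y_j:=(1/M+t_j)^{-1}$. Thus
$M=y_0>y_1>\dots>y_{n-1}>0$. The Lagrange weights of these nodes are
\[
 \ell_i:=\prod_{j\ne i}\frac{y_i}{|y_i-y_j|}
 =\prod_{j\ne i}\frac{1/M+t_j}{|t_j-t_i|},
\]
where $0\le j<n$ in the products. Equivalently,
\begin{equation}\label{ell}
 \ell_0=\prod_{j=1}^{n-1}\Bigl(1+\frac1{Mt_j}\Bigr),\qquad
 \ell_i=\frac{\ell_0}{(1+Mt_i)D_i}\quad(1\le i<n),
\end{equation}
with $D_i:=\prod_{1\le j<n,\,j\ne i}|1-s_i/s_j|$.

The product $D_i$ is the one in \eqref{PB} without the factors with
$n\le j<L$. Each omitted factor is at most $e^{-s_i/s_j}$. Since $n\ge L/2$,
\eqref{F} gives
\[
 \sum_{j=n}^{L-1}\frac1{s_j}=\sum_{j=n}^{L-1}\frac{2(L-j)}L
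 \ge\frac{(L-n)^2}{L}\ge\frac{\eps^2L}4 .
\]
We apply \eqref{PB} with $R=F^{-1}(1/(1+\eps))$ and $\eta=\eps^2/8$. As
$Ls_i\ge n^2t_i/2$, this yields
\begin{equation}\label{D}
 D_i\ge\tfrac12e^{\eps^2Ls_i/8}\ge\tfrac12e^{2\gamma n^2t_i}.
\end{equation}

The gain in \eqref{D} pays for the rounding. Define
\[
 k_j:=\lceil y_j\rceil+\max(J-j,0),\qquad 0\le j<n,
\]
so that $k_0=N$. If $i<j$ and $i<J$, then
\begin{equation}\label{gap1}
 k_i-k_j\ge\lceil y_i\rceil-\lceil y_j\rceil+1\ge y_i-y_j .
\end{equation}
For $j\ge J$ we have $t_j\ge c/n$, so $t_jy_j\to1$ uniformly. By \eqref{F},
$1/s_j-1/s_{j+1}\ge2/L$. Hence, for $J\le j<n-1$,
\[
 y_j-y_{j+1}=\Bigl(\frac1{t_j}-\frac1{t_{j+1}}\Bigr)(t_jy_j)(t_{j+1}y_{j+1})
 \ge(1+\eps)(1-o(1))\ge1 .
\]
Consequently, if $J\le i<j$, then
\begin{equation}\label{gap2}
 k_i-k_j\ge\lfloor y_i-y_j\rfloor\ge\frac{j-i}{j-i+1}(y_i-y_j).
\end{equation}
In particular, $k_0,\dots,k_{n-1}$ are distinct elements of $[N]$.

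Let $\ell_i^*:=\prod_{j\ne i}k_i/|k_i-k_j|$. If $i<J$, then \eqref{gap1} and
$k_i\le y_i+J+1$ give $\ell_i^*\le e^{n(J+1)/y_i}\ell_i$. If $i\ge J$, then
\eqref{gap1} and \eqref{gap2} give
$\ell_i^*\le(i+1)(n-i)e^{n/y_i}\ell_i$; in this case $n^2/y_i\ge cn$, so
$(i+1)(n-i)\le n^2\le e^{\gamma n^2/y_i}$. Thus, for every $i$,
\[
 \ell_i^*\le e^{2\gamma n^2/y_i}\ell_i
 =e^{2\gamma n^2/M}e^{2\gamma n^2t_i}\ell_i .
\]
Combining this with \eqref{min}, \eqref{ell} and \eqref{D}, we obtain
\begin{equation}\label{fin}
 \kappa(n,N)\le e^{2\gamma n^2/M}\prod_{j=1}^{n-1}\Bigl(1+\frac1{Mt_j}\Bigr)
 \cdot\Bigl(1+\sum_{j=1}^{n-1}\frac2{1+Mt_j}\Bigr).
\end{equation}

Put $b_2:=(1+\eps)^3b$. By \eqref{small} and $M\sim N$, there is $\delta>0$,
depending only on $\eps$, such that $1/(Mt_j)\le b_2^2/(\pi j)^2$ for
$1\le j\le\delta n$. For $j>\delta n$ we have $1/(Mt_j)\le Cn/N$, so these
indices together change \eqref{fin} by a factor at most $e^{Cn^2/N}$. The upper
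bound now follows from
\[
 \prod_{j=1}^\infty\Bigl(1+\frac{b_2^2}{\pi^2j^2}\Bigr)\cdot
 \Bigl(1+\sum_{j=1}^\infty\frac{2b_2^2}{b_2^2+\pi^2j^2}\Bigr)
 =\frac{\sinh b_2}{b_2}\cdot b_2\coth b_2=\cosh b_2 .
\]
This completes the proof of \eqref{goal}, and thus of (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Text}\textup{(ii)}]
By (i), there is an integer $n_0$ such that the estimate holds when $n\ge n_0$
and $N\ge n_0n$. By \eqref{max}, $\beta(n,N)$ is non-increasing in $N$. Hence,
for $n\ge n_0$ and $n\le N\le n_0n$,
\[
 cn\le\beta(n,n_0n)\le\beta(n,N)\le\beta(n,n)\le Cn,
\]
using Theorem~\ref{Tmain}; in this range $\sqrt{n^3/N}\asymp n$. For each of
the finitely many $n$ with $2\le n<n_0$, \eqref{oldN} gives
$\kappa(n,N)-1\asymp1/N$, and thus $\beta(n,N)\asymp N^{-1/2}$.
\end{proof}

\begin{problem}
Find the limit of $\beta(n,N)/n$ when $N/n\to x\in(1,\infty)$. For $N=n$ it is
$\log\rho$, by Theorem~\ref{Tmain}.
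\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} S. Aaronson \& Y. Shi:
Quantum lower bounds for the collision and the element distinctness problems.
\emph{J. ACM} \textbf{51} (2004), 595--605.

\bibitem{CGH} C.-F. Chen, J. Garza-Vargas \& R. van Handel:
A new approach to strong convergence II. The classical ensembles.
\texttt{arXiv:2412.00593}.

\bibitem{DF} P. Diaconis \& D. Freedman:
Finite exchangeable sequences.
\emph{Ann. Probab.} \textbf{8} (1980), 745--764.

\bibitem{DGR} V. Dimant, D. Galicer \& J. T. Rodr\'iguez:
The polarization constant of finite dimensional complex spaces is one.
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{172} (2022), 105--123.

\bibitem{GW} W. M. Y. Goh \& J. Wimp:
On the asymptotics of the Tricomi--Carlitz polynomials and their zero
distribution (I).
\emph{SIAM J. Math. Anal.} \textbf{25} (1994), 420--428.

\bibitem{Janson} S. Janson:
Tensor norms on ordered normed spaces, polarization constants, and
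exchangeable distributions. \texttt{arXiv:1811.02450} (2018).

\bibitem{JKY} S. Janson, T. Konstantopoulos \& L. Yuan:
On a representation theorem for finitely exchangeable random vectors.
\emph{J. Math. Anal. Appl.} \textbf{442} (2016), 703--714.

\bibitem{Jaynes} E. T. Jaynes:
Some applications and extensions of the de Finetti representation theorem.
\emph{Bayesian Inference and Decision Techniques}, 31--42,
North-Holland, Amsterdam, 1986.

\bibitem{Keilson} J. Keilson:
A theorem on optimum allocation for a class of symmetric multilinear return
functions. \emph{J. Math. Anal. Appl.} \textbf{15} (1966), 269--272.

\bibitem{KS} G. J. Kerns \& G. J. Sz\'ekely:
De Finetti's theorem for abstract finite exchangeable sequences.
\emph{J. Theoret. Probab.} \textbf{19} (2006), 589--608.

\bibitem{Lyche} T. Lyche:
A note on the condition numbers of the B-spline bases.
\emph{J. Approx. Theory} \textbf{22} (1978), 202--205.

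\bibitem{LS1} T. Lyche \& K. Scherer:
On the sup-norm condition number of the multivariate triangular Bernstein
basis. \emph{Multivariate Approximation and Splines}, 141--151,
ISNM 125, Birkh\"auser, 1997.

\bibitem{LS2} T. Lyche \& K. Scherer:
On the $p$-norm condition number of the multivariate triangular Bernstein
basis. \emph{J. Comput. Appl. Math.} \textbf{119} (2000), 259--273.

\bibitem{PR} D. M. Pellegrino \& A. Raposo Jr:
Subexponential Bohnenblust--Hille inequalities on finite cyclic groups.
\texttt{arXiv:2608.05366}.

\bibitem{Rakhmanov} E. A. Rakhmanov:
Equilibrium measure and the distribution of zeros of the extremal polynomials
of a discrete variable. \emph{Sb. Math.} \textbf{187} (1996), 1213--1228.

\bibitem{Ryser} H. J. Ryser:
\emph{Combinatorial Mathematics}. Math. Assoc. America, 1963.

\bibitem{Xu} Y. Xu:
On polynomials of least deviation from zero in several variables.
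\emph{Experiment. Math.} \textbf{13} (2004), 103--112.
\texttt{arXiv:math/0401416}.

\bibitem{Zhandry} M. Zhandry:
How to construct quantum random functions.
\emph{Proc. 53rd IEEE FOCS} (2012), 679--687.

\end{thebibliography}
\end{document}
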